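\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[linktocpage,colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ii}{\mathrm{i}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}

\title[Parallel One-Forms and Slow Volume Growth]{Parallel One-Forms and Slow Volume Growth for Open Manifolds with Nonnegative Ricci Curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Huang--Huang \cite{HH25}, building on Navarro--Pan--Zhu \cite{NPZ24}, proved that an open manifold with nonnegative Ricci curvature and linear volume growth has universal cover $\R^k\times N$, where the fundamental group is virtually $\Z^k$ and $N$ has linear volume growth.

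We give a short proof of this theorem, the virtual abelianness included. It replaces the analysis of asymptotic cones by Bochner's formula for closed one-forms that minimize an energy with exponent close to $1$. It applies whenever the fundamental group is finitely generated and the infimum of the volume growth order is less than $2$.

The same estimate yields the second splitting theorem of \cite{HH25} without the Cheeger--Naber slicing theorem.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

From their splitting theorem, Cheeger and Gromoll \cite{CG71} deduced the following description of compact manifolds with $\Ric\ge0$.

\begin{thm}\label{CG}
If $M$ is compact and $\Ric\ge0$, then $\pi_1(M)$ has a normal subgroup $\Z^k$ of finite index, and the universal cover $\tilde M$ is isometric to the product of $\R^k$ and a compact manifold.
\end{thm}

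The splitting fails for open (complete, noncompact) manifolds. Nabonnand's construction \cite{Nab80} gives a metric on $\R^3\times S^1$ with $\Ric>0$ and quadratic volume growth; see \cite[Remark 1.5]{NPZ24}. On the other hand, by Calabi and Yau \cite{Cal75,Yau76}, every open manifold with $\Ric\ge0$ satisfies
\begin{equation}\label{CY}
\vol(B_r(p))\ge cr\qquad(r\ge1)
\end{equation}
for some $c>0$. It has \emph{linear volume growth} if also $\vol(B_r(p))\le Cr$. In that case Sormani \cite{Sor00} proved that the fundamental group is finitely generated, Navarro--Pan--Zhu \cite{NPZ24} that it is virtually abelian, and Huang--Huang \cite{HH25} that the universal cover splits. Our main purpose is to give a short proof of the last two results.

\begin{mainthm}[\cite{HH25,NPZ24}]\label{A}
Let $M$ be an open manifold with $\Ric\ge0$ and linear volume growth. Then $\pi_1(M)$ has a normal subgroup $\Z^k$ of finite index, and $\tilde M$ is isometric to $\R^k\times N$, where $N$ is an open manifold with linear volume growth.
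\end{mainthm}

The proof in \cite{HH25} starts from the classification in \cite{NPZ24} of the equivariant asymptotic cones of infinite cyclic covers, which rests on a rigidity theorem for RCD spaces. It then uses Pan's theory of the escape rate \cite{Pan21} and a dimension formula for harmonic functions of almost linear growth. The later extension to slow relative volume growth in \cite{NPZ26} also goes through RCD spaces, and it takes its splitting step from \cite{HH25}. We use none of these results. Apart from Sormani's theorem and the Milnor--Gromov theorem, which the earlier proof also needs, we rely only on classical comparison geometry and elliptic theory.

Linear growth itself is needed only for finite generation. What we prove is the following stronger statement.

\begin{thm}\label{Sub}
Let $M$ be an open manifold with $\Ric\ge0$ and finitely generated fundamental group. Suppose that for some $\delta\in(0,1)$,
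\begin{equation}\label{order2}
\liminf_{r\to\infty}\frac{\vol(B_r(p))}{r^{2-\delta}}<\infty.
\end{equation}
Then $\pi_1(M)$ has a normal subgroup $\Z^k$ of finite index, and $\tilde M$ is isometric to $\R^k\times N$, where $(N,q)$ is an open manifold with $\vol(B_r(q))\le C\vol(B_r(p))$ for $r\ge1$. In particular, if $\Ric>0$ at some point, then $\pi_1(M)$ is finite.
\end{thm}

By Nabonnand's example, one cannot take $\delta=0$. Theorem~\ref{Sub} answers parts (2) and (3) of \cite[Question 1.4]{NPZ24} for finitely generated groups, and it shows that the example asked for in \cite[Question 1.1]{NPZ26} does not exist. We do not decide whether \eqref{order2} implies finite generation.

The method also covers the second main theorem of Huang--Huang.

\begin{mainthm}[\cite{HH25}]\label{B}
Let $M$ be an open manifold of dimension $n\ge2$ with $\Ric\ge0$. Suppose that $\vol(B_r(\tilde p))\ge cr^n$ in $\tilde M$ for all $r>0$, and that
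\[
\liminf_{r\to\infty}\frac{\vol(B_r(p))}{r^{3-\delta}}<\infty
\]
for some $\delta\in(0,1)$. Then $\tilde M$ is isometric to the product of $\R^{n-2}$ and a surface. Hence the sectional curvature of $M$ is nonnegative, and the soul is flat of dimension $n-2$ or $n-1$.
\end{mainthm}

Here we still use asymptotic cones, but only to find a subgroup $\Z^{n-2}$ of $\pi_1(M)$. Cucinotta--Magnabosco--Semola \cite{CMS26} proved that such a subgroup alone forces the splitting. Both \cite{HH25} and \cite{CMS26} use the Cheeger--Naber slicing theorem. We reprove the smooth case of the result of \cite{CMS26} without it in Corollary~\ref{CMS}.

All of these splittings come from one version of Bochner's theorem. We say that a closed one-form $\omega$ \emph{represents} a homomorphism $\rho:\pi_1(M)\to\R$ if $\int_\sigma\omega=\rho(\sigma)$ for every loop $\sigma$.

\begin{prop}\label{Par}
Let $M$ be an open manifold with $\Ric\ge0$, let $\rho:\pi_1(M)\to\Z$ be a surjective homomorphism, and let $(\hat M,\hat p)\to(M,p)$ be the associated infinite cyclic cover. Suppose that either
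\begin{itemize}
\item[(1)] $M$ satisfies \eqref{order2}, or
\item[(2)] $\vol(B_r(\hat p))\le Cr^3$ for $r\ge1$.
\end{itemize}
Then $\rho$ is represented by a parallel one-form.
\end{prop}

We now explain the idea. If $\omega$ is a harmonic one-form on $B_R(p)$, Bochner's formula bounds $\int_{B_{R/2}(p)}|\nabla\omega|^2$ by $CR^{-2}\int_{B_R(p)}|\omega|^2$. This is useful only if $|\omega|$ grows very slowly, and most of the earlier proof goes into producing such a form. We minimize instead the energy $\int W^{1+\epsilon}$, where $W=(1+|\omega|^2)^{1/2}$. The right-hand side then becomes $CR^{-2}\int_{B_R(p)}W^{2\epsilon}$. Since $\epsilon$ may be as small as we like, \emph{any} polynomial bound on a competitor suffices. A competitor of polynomial size is obtained from volume comparison and Parseval's identity.

Several ingredients have precedents. The use of Bochner's formula on the base, together with \eqref{order2}, follows the last step of \cite{HH25}. An exponent near $1$ is a smooth substitute for the area-minimizing hypersurfaces of Anderson \cite{An90}, in whose work cubic volume growth also appears. The pointwise inequality \eqref{Bochner} is the Riemannian form of one used in regularity theory by Cianchi--Maz'ya \cite{CM18} and Guarnotta--Mosconi \cite{GM21}; see \cite{CCW16} for related Bochner formulas and Liouville theorems. The competitor comes from the fourth moment argument of Bogolyubov, familiar in additive combinatorics \cite[Chapter 4]{TV06}.

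Section 2 lists the quoted results and constructs the competitor. Section 3 contains the Bochner estimate. Proposition~\ref{Par}(1) and Theorems~\ref{Sub} and~\ref{A} are proved in Section 4. Section 5, which is not needed for Theorem~\ref{A}, proves Proposition~\ref{Par}(2) and Theorem~\ref{B}.

\section{Some Preliminaries}

\subsection{Conventions}
\begin{itemize}
\item Throughout, $(M,p)$ is a connected open $n$-manifold with $\Ric\ge0$, and $B_r=B_r(p)$.
\item The positive constants $C,c$ may change between occurrences. They never depend on the radii $r,R$.
\item Loops are piecewise smooth, and $L(\sigma)$ is the length of $\sigma$.
\end{itemize}

\subsection{Fundamental groups and elliptic regularity}

The proof of Theorem~\ref{A} quotes the following results.

\begin{thm}\label{Groups}
{\rm(1) (Sormani \cite{Sor00})} If $M$ has linear volume growth, then $\pi_1(M)$ is finitely generated.

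{\rm(2) (Milnor \cite{Mil68}, Gromov \cite{Gro81})} If $\pi_1(M)$ is finitely generated, then it has a torsion-free nilpotent subgroup of finite index.
\end{thm}

\begin{thm}\label{PDE}
{\rm(1) (\cite[Chapters 4 and 5]{LU68}; see also \cite{Tol84})} For $s>1$, every real-valued local minimizer $u\in W^{1,s}_{\rm loc}$ of $\int(1+|\nabla u|^2)^{s/2}$ on an open subset of $M$ is smooth.

{\rm(2) (De Giorgi--Moser; \cite[Theorem 4.1]{HL11})} Let $\Omega'\Subset\Omega\Subset M$ be open, and let $A$ be a field of symmetric endomorphisms with $\epsilon I\le A\le I$, where $\epsilon>0$. If $f\ge0$ and $\dv(A\nabla f)\ge0$ on $\Omega$, then $\sup_{\Omega'}f\le C(\Omega',\Omega,\epsilon)\int_\Omega f$.
\end{thm}

\subsection{Counting orbit points}

For a normal cover $(\hat M,\hat p)\to(M,p)$ with deck group $\Gamma$, put $\|g\|=d(g\hat p,\hat p)$ and $\Gamma(r)=\{g\in\Gamma:\|g\|\le r\}$. Each point of $B_r$ has at least $|\Gamma(r)|$ lifts in $B_{2r}(\hat p)$ and at most $|\Gamma(2r)|$ lifts in $B_r(\hat p)$. This gives Anderson's inequalities \cite{An90}
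\begin{equation}\label{count}
|\Gamma(r)|\vol(B_r)\le\vol(B_{2r}(\hat p)),\qquad
\vol(B_r(\hat p))\le|\Gamma(2r)|\vol(B_r).
\end{equation}
Together with Bishop--Gromov comparison on $\hat M$, they imply
\begin{equation}\label{doubling}
|\Gamma(R)|\le(4R/r)^n|\Gamma(r)|\qquad(R\ge r>0).
\end{equation}

\subsection{Closed one-forms of polynomial size}

Let $\rho$ and $\hat M$ be as in Proposition~\ref{Par}, with no assumption on volume growth. Let $\gamma$ be the generator of $\Gamma\cong\Z$ such that a lift of a loop $\sigma$ starting at $x$ ends at $\gamma^{\rho(\sigma)}x$. Define
\[
\Lambda(R)=1+\frac{|\Gamma(R)|}{R}.
\]

\begin{lem}\label{Competitor}
For each $R>0$ there is a smooth closed one-form $\alpha_R$ on $B_R$ with $|\alpha_R|\le C(n)\Lambda(R)$, such that every fixed loop $\sigma$ in $M$ satisfies $\int_\sigma\alpha_R=\rho(\sigma)$ for all large $R$.
\end{lem}

\begin{proof}
Put $D=24^n$ and $T=2D^2R$. Choose a smooth $\phi:\hat M\to[0,1]$, equal to $1$ on $B_T(\hat p)$ and supported in $B_{3T}(\hat p)$, with $|d\phi|\le1/T$. For $\theta\in[-\pi,\pi]$ let
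\[
F_\theta(x)=\sum_{j\in\Z}\phi(\gamma^jx)e^{-\ii j\theta},\qquad\text{so that}\quad F_\theta\circ\gamma=e^{\ii\theta}F_\theta .
\]
Write $f(\theta)=F_\theta(\hat p)$ and $a=f(0)$. Then $|\Gamma(T)|\le a\le|\Gamma(3T)|$, so \eqref{doubling} gives $|\Gamma(6T)|\le Da$ and $a\le C(n)|\Gamma(R)|$. An orbit has at most $|\Gamma(6T)|$ points in $B_{3T}(\hat p)$. Hence
\begin{equation}\label{dF}
|dF_\theta|\le\frac{Da}{T}=\frac{a}{2DR}.
\end{equation}

We look for a frequency $\theta$, not too close to $0$, at which $|f|$ is comparable to $a$. The trigonometric polynomial $f^2$ has at most $|\Gamma(6T)|\le Da$ nonzero coefficients, and their sum is $a^2$. By Parseval and Cauchy--Schwarz,
\[
\frac1{2\pi}\int_{-\pi}^{\pi}|f|^2\le a,\qquad
\frac1{2\pi}\int_{-\pi}^{\pi}|f|^4\ge\frac{a^3}{D}.
\]
Since $|f|\le a$, the interval $|\theta|<\pi/(2Da)$ contributes at most $a^3/(2D)$ to the second average. So the maximum of $|f|^2$ outside this interval is at least $a^2/(2D)$, and we can fix $\theta=\theta_R$ with
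\[
\frac{\pi}{2Da}\le|\theta|\le\pi,\qquad |F_\theta(\hat p)|\ge\frac aD .
\]

By \eqref{dF} and the $\Gamma$-invariance of $|F_\theta|$, on the preimage of $B_R$ we have $|F_\theta|\ge a/(2D)$, and so $|dF_\theta/F_\theta|\le1/R$. The form
\[
\alpha_R=\frac1\theta\operatorname{Im}\frac{dF_\theta}{F_\theta}
\]
is closed and $\Gamma$-invariant. It descends to $B_R$, and $|\alpha_R|\le Da/R\le C(n)\Lambda(R)$.

For a loop $\sigma$ in $B_R$,
\[
\theta_R\int_\sigma\alpha_R\equiv\theta_R\,\rho(\sigma)\pmod{2\pi},\qquad
\Big|\theta_R\int_\sigma\alpha_R\Big|\le\frac{L(\sigma)}R .
\]
Taking one loop with $\rho(\sigma)=1$ shows that $\theta_R\to0$ as $R\to\infty$. For any fixed $\sigma$, both sides of the congruence therefore tend to $0$, so they are equal for large $R$.
\end{proof}

\section{Almost Parallel One-Forms}

The next lemma is the main estimate.

\begin{lem}\label{Key}
Let $\epsilon\in(0,1)$ and let $\alpha$ be a bounded smooth closed one-form on $B_R$. There is a smooth form $\omega=\alpha+dv$ on $B_R$ such that $W=(1+|\omega|^2)^{1/2}$ satisfies
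\begin{equation}\label{Cacc}
\int_{B_{R/2}}W^{2\epsilon-2}|\nabla\omega|^2\le\frac{16}{\epsilon^4}\,\frac{\vol(B_R)}{R^2}\,\sup_{B_R}\,(1+|\alpha|^2)^{\epsilon}.
\end{equation}
Moreover, $\dv(A\nabla W^{2\epsilon})\ge0$ for a symmetric field $A$ with $\epsilon I\le A\le I$.
\end{lem}

\begin{proof}
Minimize $\int_{B_R}(1+|\alpha+dv|^2)^{(1+\epsilon)/2}$ over $v\in W_0^{1,1+\epsilon}(B_R)$. The functional is continuous, convex and coercive, so a minimizer exists. Locally $\omega=\alpha+dv$ is the differential of a function, so it is smooth by Theorem~\ref{PDE}(1). Since $2\epsilon<1+\epsilon$, H\"older's inequality and comparison with $v=0$ give
\begin{equation}\label{energy}
\int_{B_R}W^{2\epsilon}\le\vol(B_R)\sup_{B_R}\,(1+|\alpha|^2)^\epsilon .
\end{equation}

Let $X$ be the vector field dual to $\omega$. The endomorphism $H=\nabla X$ is symmetric, and $\nabla W=HX/W$. The Euler--Lagrange equation says that $Y=W^{\epsilon-1}X$ is divergence free. Differentiating $Y$, we find
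\[
\nabla Y=W^{\epsilon-1}AH,\qquad A=I-(1-\epsilon)\frac{X\otimes X}{W^2},\qquad \epsilon I\le A\le I .
\]
In particular,
\begin{equation}\label{YY}
\nabla_YY=W^{2\epsilon-2}AHX=\frac1{2\epsilon}A\nabla W^{2\epsilon}.
\end{equation}
Every vector field satisfies the Bochner identity
\[
\dv(\nabla_YY)=\tr(\nabla Y\circ\nabla Y)+Y(\dv Y)+\Ric(Y,Y).
\]
In an orthonormal eigenbasis of $A$, with eigenvalues $a_j\ge\epsilon$, we have $\tr(AHAH)=\sum_{j,l}a_ja_lH_{jl}^2\ge\epsilon^2|H|^2$. Thus, with $h=W^{\epsilon-1}|H|$,
\begin{equation}\label{Bochner}
\dv(\nabla_YY)\ge\epsilon^2h^2 .
\end{equation}
By \eqref{YY}, this proves the last assertion of the lemma.

Equation \eqref{YY} also gives $|\nabla_YY|\le W^\epsilon h$. For a Lipschitz function $\eta$ with compact support in $B_R$, multiply \eqref{Bochner} by $\eta^2$ and integrate by parts:
\[
\epsilon^2\int\eta^2h^2\le2\int|\eta|\,|\nabla\eta|\,W^\epsilon h,
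\qquad\text{hence}\qquad
\int\eta^2h^2\le\frac4{\epsilon^4}\int|\nabla\eta|^2W^{2\epsilon}.
\]
We can take $\eta=1$ on $B_{R/2}$ with $\sup|\nabla\eta|$ arbitrarily close to $2/R$. Now \eqref{Cacc} follows from \eqref{energy}.
\end{proof}

We next let $R\to\infty$. The minimizers might become large near $p$, so we normalize them first.

\begin{lem}\label{Limit}
Let $\rho:\pi_1(M)\to\Z$ be surjective. If for some $\epsilon\in(0,1)$
\begin{equation}\label{criterion}
\liminf_{R\to\infty}\frac{\vol(B_R)}{R^2}\,\Lambda(R)^{2\epsilon}=0,
\end{equation}
then $\rho$ is represented by a parallel one-form.
\end{lem}

\begin{proof}
Choose $R_i\to\infty$ realizing \eqref{criterion}, and apply Lemma~\ref{Key} to the forms $\alpha_{R_i}$ of Lemma~\ref{Competitor}. The resulting $\omega_i$ and $W_i$ satisfy
\[
h_i:=W_i^{\epsilon-1}|\nabla\omega_i|\to0\quad\text{in }L^2_{\rm loc}(M).
\]
Choose $\tau_i\in(0,1]$ so that $f_i=(\tau_iW_i)^\epsilon$ has mean value $1$ on $B_1$. Since $|\nabla f_i|\le h_i$, the Poincar\'e inequality on bounded smooth domains gives $f_i\to1$ in $L^2_{\rm loc}$. By Theorem~\ref{PDE}(2), applied to $f_i^2$, the $f_i$ are locally uniformly bounded. Now
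\[
|\tau_i\omega_i|\le f_i^{1/\epsilon},\qquad
|\nabla(\tau_i\omega_i)|\le f_i^{(1-\epsilon)/\epsilon}h_i .
\]
By Rellich's theorem, along a subsequence $\tau_i\to\tau\in[0,1]$ and $\tau_i\omega_i\to\omega$ in $L^2_{\rm loc}$, where $\omega$ is parallel. Passing to the limit almost everywhere in $\tau_i^2+|\tau_i\omega_i|^2=f_i^{2/\epsilon}$ gives
\[
\tau^2+|\omega|^2=1 .
\]

The form $\omega$ represents $\tau\rho$. Indeed, fix a smooth closed form $\beta$ on $M$ representing $\rho$, and a bounded smooth domain $\Omega$. As $H_1(\Omega;\Z)$ is finitely generated, $\tau_i(\omega_i-\beta)$ is exact on $\Omega$ for large $i$. Exact forms are closed in $L^2(\Omega)$ by the Poincar\'e inequality. So $\omega-\tau\beta$ is exact on every such $\Omega$.

If $\tau>0$, then $\omega/\tau$ is the required form. If $\tau=0$, then $\omega$ is exact, parallel and nonzero, so $M$ is isometric to a product $\R\times S$. If $S$ were open, \eqref{CY} would give $\vol(B_R)\ge cR^2$ for large $R$, contrary to \eqref{criterion}. So $S$ is compact, and the harmonic representative of $\rho$ on $S$ is parallel by Bochner's classical theorem. Its pullback to $M$ is the required form.
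\end{proof}

\section{Splitting under Linear Volume Growth}

\subsection{Proof of Proposition \ref{Par}(1)}

By \eqref{doubling}, $\Lambda(R)\le CR^n$ for $R\ge1$. So \eqref{order2} implies \eqref{criterion} with $\epsilon=\delta/(4n)$, and Lemma~\ref{Limit} applies.\qed

\subsection{Proof of Theorems \ref{Sub} and \ref{A}}

By Theorem~\ref{Groups}(1), Theorem~\ref{A} is a special case of Theorem~\ref{Sub}, so we prove the latter.

Passing to a finite cover multiplies the volumes of balls by at most the degree, and the normal core of a finite-index subgroup $\Z^k$ is again a $\Z^k$ of finite index. By Theorem~\ref{Groups}(2), we may therefore assume that $\pi_1(M)$ is torsion-free nilpotent. Under this assumption we show, by induction on $n$, that $\pi_1(M)\cong\Z^k$ and that $\tilde M$ splits as stated.

If $\pi_1(M)$ is trivial, take $k=0$ and $N=M$. This covers $n=1$. Otherwise $\pi_1(M)$ is an infinite finitely generated nilpotent group, so there is a surjection $\rho:\pi_1(M)\to\Z$. Its kernel $K$ is again finitely generated, torsion-free and nilpotent.

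By Proposition~\ref{Par}(1), there is a function $u$ on $\hat M=\tilde M/K$ with parallel gradient and $u\circ\gamma=u+1$. The flow of $\nabla u$ splits $(\hat M,\hat p)$ isometrically as $(\R\times M',(0,p'))$. Since $\gamma$ commutes with this flow,
\[
\gamma(t,y)=(t+\ell,\varphi(y)),\qquad \ell=|\nabla u|^{-1},
\]
for an isometry $\varphi$ of $M'$. The manifold $M'$ is complete, with $\Ric\ge0$ and $\pi_1(M')=K$. It is noncompact because $[0,\ell]\times M'$ maps onto $M$. The set $(0,\ell)\times B_r(p')$ projects injectively into $B_{r+\ell}$, so
\[
\ell\vol(B_r(p'))\le\vol(B_{r+\ell})\le(1+\ell)^n\vol(B_r)\qquad(r\ge1).
\]
Thus the inductive hypothesis applies to $M'$. For some $k\ge1$, it gives $K\cong\Z^{k-1}$ and $\tilde M=\R\times\R^{k-1}\times N$, where $N$ is open and satisfies the required volume bound.

It remains to see that $\pi_1(M)=K\rtimes\Z$ is abelian. The generator of $\Z$ acts on $K=H_1(M';\Z)$ by $\varphi_*$, which is unipotent because $\pi_1(M)$ is nilpotent. By Proposition~\ref{Par}(1) applied to $M'$, each coordinate of $K\cong\Z^{k-1}$ is represented by a parallel form $\beta$ on $M'$. For every loop $\sigma$ in $M'$ and every $j$,
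\[
\Big|\int_{\varphi^j\circ\sigma}\beta\Big|\le|\beta|\,L(\sigma).
\]
So the powers of $\varphi_*$ are bounded. A unipotent matrix with bounded powers is the identity, and hence $\pi_1(M)\cong\Z^k$. This completes the induction.

Finally, if $\Ric>0$ at some point, then $k=0$ and $\pi_1(M)$ is finite.\qed

\section{Splitting under Volume Growth Order Less Than Three}

\subsection{Proof of Proposition \ref{Par}(2)}

Since $\|\gamma^j\|\le|j|\,\|\gamma\|$, we have $|\Gamma(R)|\ge cR$. By \eqref{count}, for $R\ge1$,
\[
\Lambda(R)\vol(B_R)\le CR^{-1}\vol(B_{2R}(\hat p))\le CR^2 .
\]
If $\Lambda$ is unbounded on $[1,\infty)$, then \eqref{criterion} holds with $\epsilon=1/4$, and Lemma~\ref{Limit} applies.

If $\Lambda$ is bounded, ordinary harmonic forms suffice. Let $\omega_R=\alpha_R+dv$ minimize $\int_{B_R}|\alpha_R+dv|^2$ over $v\in W_0^{1,2}(B_R)$. Then $\omega_R$ is closed and coclosed, so $|\omega_R|^2$ is subharmonic. The mean value inequality of Li--Schoen \cite{LS84} gives
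\[
\sup_{B_{R/2}}|\omega_R|^2\le\frac{C(n)}{\vol(B_R)}\int_{B_R}|\omega_R|^2\le C\Lambda(R)^2\le C .
\]
A subsequence therefore converges locally smoothly to a bounded, closed and coclosed form $\omega$ representing $\rho$. On a complete manifold with $\vol(B_R)\le CR^2$, bounded subharmonic functions are constant \cite{CY75}. So $|\omega|$ is constant, and $\omega$ is parallel by Bochner's formula.\qed

\begin{cor}[\cite{CMS26}]\label{CMS}
If $n\ge3$ and $\pi_1(M)$ has a subgroup $\Z^{n-2}$, then $\tilde M$ is isometric to the product of $\R^{n-2}$ and a surface.
\end{cor}

\begin{proof}
Passing to a cover, assume $\pi_1(M)=\Z^{n-2}$. Each coordinate $\rho:\Z^{n-2}\to\Z$ has kernel $K\cong\Z^{n-3}$, and $|K(r)|\ge cr^{n-3}$ by the triangle inequality. By \eqref{count} for the cover $\tilde M\to\tilde M/K$ and Bishop's inequality, $\tilde M/K$ has at most cubic volume growth. Proposition~\ref{Par}(2) now gives $n-2$ linearly independent parallel one-forms on $M$, whose lifts split $\tilde M$.
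\end{proof}

\subsection{Proof of Theorem \ref{B}}

Put $m=n-2$ and $\Gamma=\pi_1(M)$. It suffices to find a subgroup $\Z^m$ of $\Gamma$. Indeed, Corollary~\ref{CMS} then gives the splitting (which is trivial if $n=2$), and hence nonnegative sectional curvature. The soul $S$ \cite{CG72} is compact and nonnegatively curved, with $\dim S\le n-1$ and $\pi_1(S)=\Gamma$. By Theorem~\ref{CG}, $\tilde S=\R^k\times S'$ with $k\ge n-2$. The factor $S'$ is compact and simply connected of dimension at most $1$, so it is a point.

We may assume $m\ge1$. By \eqref{count} and the two volume hypotheses,
\begin{equation}\label{many}
\limsup_{r\to\infty}\frac{|\Gamma(r)|}{r^{m-1+\delta}}>0 .
\end{equation}
If $M$ is flat, then by Bieberbach's theorem $\Gamma$ is virtually $\Z^k$ and acts cocompactly on an affine $k$-plane. Thus $|\Gamma(r)|\le Cr^k$ for $r\ge1$, and \eqref{many} gives $k\ge m$. So assume that $M$ is not flat.

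We quote the following standard consequences of Euclidean volume growth \cite{CC96,CC97,Col97}. Every asymptotic cone of $\tilde M$ is a metric cone $\R^l\times C(Z)$, based at a vertex $(0,z^*)$, where $C(Z)$ contains no line. Its isometries preserve $\R^l\times\{z^*\}$. Since $\tilde M$ is not flat, $l\le m$.

Let $O_r$ be the orbit $\Gamma\tilde p$, based at $\tilde p$, with the metric $r^{-1}d$. A \emph{limit orbit} is a pointed Gromov--Hausdorff limit of $O_{r_i}$ with $r_i\to\infty$. Call a closed set $O\subset\R^m$, based at $0\in O$, \emph{homogeneous} if the Euclidean isometries preserving $O$ act transitively on it. Such a set is a properly embedded submanifold, possibly disconnected. By the facts above and equivariant precompactness \cite{FY92}, every sequence $O_{r_i}$ with $r_i\to\infty$ subconverges to a homogeneous subset of $\R^m$.

The three steps below are direct proofs of the special cases that we need of \cite[Proposition 2.2]{Ye24}, of \cite[Lemma 2.7]{HH25} (which adapts Pan's critical rescaling \cite{Pan19}), and of the main results of \cite{Pan21}, respectively.

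\medskip
\textbf{Step 1.} \emph{Some limit orbit is $\R^m$.}
Let $\mu=m-1+\delta/2$. By \eqref{many}, $\psi(r)=r^{-\mu}|\Gamma(r)|$ is unbounded on $[1,\infty)$. Choose $r_i\to\infty$ with $\psi(r_i)\ge\frac12\sup_{[1,r_i]}\psi$ and $O_{r_i}\to O$, where $O$ is homogeneous. If $O\ne\R^m$, then $\dim O\le m-1$. So for each $s\in(0,1)$, the ball of radius $2$ in $O$ is covered by $Cs^{1-m}$ balls of radius $s/2$, with $C$ independent of $s$. For large $i$ it follows that
\[
\tfrac12s^{-\mu}|\Gamma(sr_i)|\le|\Gamma(r_i)|\le Cs^{1-m}|\Gamma(sr_i)|,
\]
which is impossible for small $s$.

\medskip
\textbf{Step 2.} \emph{Every limit orbit is $\R^m$.}
In the pointed Gromov--Hausdorff topology, $\R^m$ has a closed neighborhood $U$ such that every homogeneous $O\in U$ is $1$-dense in $\R^m$. Otherwise there are homogeneous sets $O^i\to\R^m$ that are not $1$-dense. By homogeneity, each $O^i$ misses an open unit ball with $0$ on its boundary. A subsequential local Hausdorff limit is then a proper subset of $\R^m$ isometric to $\R^m$, which is impossible.

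Choose $\lambda>1$ so that every closed $\lambda^{-1}$-dense subset of $\R^m$ containing $0$ lies in the interior of $U$. For all large $r$,
\[
O_r\in U\quad\Longrightarrow\quad O_{\lambda r}\in U .
\]
Indeed, along a sequence of counterexamples we could assume $O_{r_i}\to O\in U$ with $O$ homogeneous, and then $O_{\lambda r_i}\to\lambda^{-1}O$, an interior point of $U$. By Step 1, there is thus $r_0$ with $O_{\lambda^jr_0}\in U$ for all $j\ge0$. Every $r\ge r_0$ equals $t\lambda^jr_0$ for some $j\ge0$ and $t\in[1,\lambda]$. So if a homogeneous set $O$ is a limit orbit, then $tO\in U$ for some $t\in[1,\lambda]$, and $O$ is $1$-dense. All dilates of $O$ are limit orbits too. Hence $O$ is dense, and $O=\R^m$.

\medskip
\textbf{Step 3.} \emph{$\Gamma$ contains $\Z^m$.}
Fix $\kappa\in(\frac12,1)$. Since $\R^m$ has midpoints, Step 2 gives $r_1$ such that every $g\in\Gamma$ with $\|g\|>r_1$ is a product $g_1g_2$ with $\|g_1\|,\|g_2\|\le\kappa\|g\|$. By induction,
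\begin{equation}\label{words}
\Gamma(\kappa^{-j}r_1)\subset\Gamma(r_1)^{2^j}\qquad(j\ge0).
\end{equation}
So $\Gamma$ is finitely generated. The hypotheses of the theorem pass to finite covers, so by Theorem~\ref{Groups}(2) we may assume that $\Gamma$ is torsion-free nilpotent.

Suppose that $\Gamma$ is not abelian. Then it has a central commutator $z=[a,b]\ne1$, and $\|z^j\|\to\infty$. Being central, $z^j$ moves every point of $\Gamma\tilde p$ by exactly $\|z^j\|$. After rescaling by $\|z^j\|^{-1}$, every subsequential limit of $z^j$ is therefore an isometry of $\R^m$ with constant displacement $1$, that is, a unit translation. Hence $\|z^{2j}\|/\|z^j\|\to2$, and so $\|z^{4^j}\|\ge c\,3^j$. But $z^{4^j}=[a^{2^j},b^{2^j}]$ gives $\|z^{4^j}\|\le C2^j$, a contradiction.

Thus $\Gamma\cong\Z^k$, and \eqref{words} gives $|\Gamma(\kappa^{-j}r_1)|\le C2^{jk}$. Comparing with \eqref{many}, we get $k\log2\ge(m-1+\delta)\log(1/\kappa)$. Letting $\kappa\to\frac12$ yields $k\ge m-1+\delta$, so $k\ge m$.\qed

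\end{document}
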